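# Flocking in an external potential: short proofs from one completed square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the flocking theorems of Shu and Tadmor for the Euler alignment system in a confining potential. For quadratic potentials, one differential inequality along characteristics gives both the $L^2$ and the $L^\infty$ theorem, with constants at least as good as the original ones. For uniformly convex potentials, truncating a quadratic form replaces the decomposition of the flock into a core and outliers. The shorter argument improves the decay from $O(t^{-1/2})$ to $o(t^{-1})$, under weaker tail and stability conditions.

## 1. Introduction

Consider, on $\mathbb R^d$,

$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad 
\partial_tu+u\cdot\nabla u=\int\phi(|x-y|)\,(u(y)-u(x))\,\rho(y)\,dy-\nabla U(x).
\tag{1}
$$

Throughout, $\phi:[0,\infty)\to(0,\infty)$ is nonincreasing, and $(\rho,u)$ is a global smooth solution with compactly supported $\rho_0$. Put $m=\int\rho_0>0$ and $K=m\phi(0)$. Flocking is measured by

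$$
\delta E(t)=\iint\big(|u(x)-u(y)|^2+a|x-y|^2\big)\rho(x)\rho(y)\,dx\,dy,
$$

$$
\delta P(t)=\max_{x,y\in\operatorname{supp}\rho(t)}\big(|u(x)-u(y)|^2+a|x-y|^2\big),
$$

where $a>0$ is the convexity constant of $U$.

### Known results

Shu and Tadmor [1] proved the following.

**Quadratic potentials** ([1, Theorems 2.3 and 2.5], their main flocking statement). If $U=\frac a2|x|^2$ and $\int^\infty r\phi(r)\,dr=\infty$, then

$$
\delta E(t)\le 2e^{-\lambda_0t}\,\delta E(0),\qquad 
\delta P(t)\le C_\infty e^{-\lambda_0t/2}\,\delta P(0).
\tag{2}
$$

The explicit constants $\lambda_0$ and $C_\infty$ are recalled in Section 5.

**Convex potentials** ([1, Section 3]). Suppose that $aI\le\nabla^2U\le AI$, that $\phi\in C^1$, that $\limsup_{r\to\infty}r\phi(r)=\infty$, and that $K>A/\sqrt a$. Then $\delta E(t)=O(t^{-1/2})$. If $\phi$ is constant, $\delta E$ decays exponentially.

Later work treats pairwise attraction, which is equivalent to an external force in the quadratic case. Carrillo, Choi, Koo and Tse [2] remove the tail condition when $d=1$. For general $d$ they prove exponential $L^2$ decay for kernels bounded above and away from zero, and they refer to [1] for the quadratic $L^\infty$ theorem. Ha and Wang [3] prove $L^2$ decay for kinetic solutions with noncompact support. I know of no improvement of [1] for general convex external potentials. For background, see [6].

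### Results

Let $\bar x(t)$ and $\bar v(t)$ be the centre of mass and the mean velocity.

**Theorem 1.** *Let $U=\frac a2|x|^2$ and $\int^\infty r\phi(r)\,dr=\infty$. Define $D_0$, $R$, $k$ and $\lambda$ by*

$$
D_0^2=\frac4a\max_{\operatorname{supp}\rho_0}\big(|u_0-\bar v(0)|^2+a|x-\bar x(0)|^2\big),\qquad
\int_{D_0}^Rr\phi(r)\,dr=\frac{\phi(0)\,\delta E(0)}{4am^2},
$$

$$
k=m\phi(R),\qquad \lambda=\tfrac12\min\{k,\;a/K\}.
$$

*Then for all $t\ge0$ the support of $\rho(t)$ has diameter at most $R$, and*

$$
\delta E(t)\le2e^{-\lambda t}\,\delta E(0),\qquad 
\delta P(t)\le(8+6Kt)\,e^{-\lambda t}\,\delta P(0).
$$

*In particular, the solution concentrates exponentially fast on the harmonic oscillator $(\bar x,\bar v)$.*

**Theorem 2.** *Let $U\in C^2$ satisfy $aI\le\nabla^2U\le AI$ with $a>0$. Suppose that $\phi(0)-\phi(r)\le\ell r$ for some $\ell\ge0$ and all $r$, and that*

$$
\limsup_{r\to\infty}r^2\phi(r)=\infty,\qquad K>\sqrt A-\sqrt a .
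$$

*Then*

$$
\delta E(t)\le C\min\{\delta E(0),\,1/t\}\qquad\text{and}\qquad \lim_{t\to\infty}t\,\delta E(t)=0 .
$$

*Here $C$ depends only on $a,A,m,\phi,\ell$ and an upper bound $H$ for $|u_0|^2+2(U-\min U)$ on $\operatorname{supp}\rho_0$.*

*If $\phi$ is constant, then $\delta E(t)\le Ce^{-\mu t}\delta E(0)$ and $\delta P(t)\le Ce^{-\mu t}\delta P(0)$, where $C$ and $\mu>0$ depend only on $a,A,K$.*

Section 5 checks that these statements contain all the flocking theorems of [1]. The global regularity results of [1] are a separate matter and are not treated here.

### What is new, and what is borrowed

In the quadratic case, [1] runs two hypocoercivity arguments, one in $L^2$ and one in $L^\infty$. Each has its own functional, small parameter and Young inequalities. We instead split a constant off the kernel, which gives an exact damped-oscillator identity, and then complete one square. The result is the pointwise inequality (8), whose right side is an exchange of kinetic energy with mean zero. Averaging (8) gives the $L^2$ theorem, and integrating it along a trajectory gives the $L^\infty$ theorem.

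In the convex case, the same square bounds the support directly, with no auxiliary solution for a modified kernel. The partition lemma and the core-persistence lemma of [1] are replaced by truncating the squared distance to one reference particle. This shows that the mean squared distance to a suitable particle is nonincreasing up to a constant factor, which gives the better rate.

The following ingredients are borrowed, and all are proved below.

- The support bound in Section 3 is a condensed form of [1, Lemma 2.1], an argument in the style of Ha and Liu [4].
- The cross term $x\cdot v$ is standard in hypocoercivity and appears in [1]. The time integrability of $\delta E$ and the comparison of $\phi$ with $\phi(0)$ also come from [1].
- The damped-oscillator identity is classical. The threshold $\sqrt A-\sqrt a$ is the one given by the circle criterion of control theory [5].

## 2. Notation and the completed square

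Label the characteristics by their starting points in $\operatorname{supp}\rho_0$, and write $x(t)$ and $v(t)=u(x(t),t)$ for position and velocity. Let $\mathbb E$ be the average over labels with respect to the probability measure $\rho_0/m$. A prime denotes a second label, and $\mathbb E'$ is the average over that label. Since the flow transports $\rho_0$ to $\rho(t)$, system (1) gives

$$
\dot x=v,\qquad \dot v=f-\nabla U(x),\qquad f=\mathbb E'[w\,(v'-v)],\qquad w=m\phi(|x-x'|).
\tag{3}
$$

The weight $w$ is symmetric in the two labels, and $0<w\le K$. We use only (3), so the proofs also apply to the particle model and to compactly supported kinetic solutions.

Normalize $U$ so that $\min U=U(0)=0$, and set

$$
h=|v|^2+2U(x).
$$

By (3) and the symmetry of $w$,

$$
\mathbb Ef=0,\qquad \dot h=2v\cdot f,\qquad \frac d{dt}\mathbb Eh=-\mathbb E\mathbb E'\big[w\,|v-v'|^2\big].
\tag{4}
$$

For a constant $\sigma>0$ let $W=h+\sigma\,x\cdot v$. Then

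$$
\dot W=(2v+\sigma x)\cdot f+\sigma|v|^2-\sigma\,x\cdot\nabla U(x).
\tag{5}
$$

We estimate the alignment term by

$$
(2v+\sigma x)\cdot(v'-v)\;\le\;|v'|^2-|v|^2+\tfrac14\sigma^2|x|^2 .
\tag{6}
$$

This holds because the right side minus the left side equals $|v'-v-\frac\sigma2x|^2$.

## 3. Proof of Theorem 1

Since $\mathbb Ef=0$, the means satisfy $\dot{\bar x}=\bar v$ and $\dot{\bar v}=-a\bar x$. Subtracting them leaves (3) unchanged, so we may assume $\mathbb Ex=\mathbb Ev=0$. Then $h=|v|^2+a|x|^2$, and

$$
\delta E=2m^2\,\mathbb Eh,\qquad 2\,\mathbb Eh\le\delta P,\qquad \max h\le\delta P\le4\max h .
\tag{7}
$$

The last two bounds are Jensen's inequality and the triangle inequality.

**The support.** Define $D(t)$ by $D^2=D_0^2+\frac{2K}a\int_0^t\mathbb E|v|^2$. Since $2v\cdot(v'-v)\le\frac12|v'|^2$, we have $\dot h\le\frac K2\mathbb E|v|^2$. Hence $h\le\frac a4D^2$, and so $|x-x'|\le D$. Now (4) gives

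$$
\frac d{dt}\mathbb Eh\le-2m\phi(D)\,\mathbb E|v|^2=-\frac{2a}{\phi(0)}\,\phi(D)D\dot D .
$$

Integrating, $\int_{D_0}^{D(t)}r\phi(r)\,dr\le\frac{\phi(0)}{2a}\mathbb Eh(0)$. By (7) and the definition of $R$, this says $D(t)\le R$. Thus $w\ge k$ at all times.

**The pointwise inequality.** Take $\sigma=\frac43\lambda=\frac23\min\{k,a/K\}$. Then $\sigma^2\le\frac49a$, so

$$
\tfrac23h\le W\le\tfrac43h .
$$

Write $w=\sigma+\psi$, where $\psi$ is symmetric and $0\le\psi\le K$. Since $\mathbb Ev=0$, we have $f=-\sigma v+\mathbb E'[\psi(v'-v)]$, and (5) becomes the identity

$$
\dot W+\sigma W=\mathbb E'\big[\psi\,(2v+\sigma x)\cdot(v'-v)\big].
$$

Apply (6). Its last term contributes at most $\frac14K\sigma^2|x|^2\le\frac\sigma6h\le\frac\sigma4W$. Therefore

$$
\boxed{\;\dot W+\lambda W\le\mathbb E'\big[\psi\,(|v'|^2-|v|^2)\big].\;}
\tag{8}
$$

**Both decay estimates.** By symmetry, the right side of (8) has mean zero. So $\mathbb EW(t)\le e^{-\lambda t}\,\mathbb EW(0)$, and hence $\mathbb Eh(t)\le2e^{-\lambda t}\,\mathbb Eh(0)$. By (7), this is the bound on $\delta E$.

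For each label, the right side of (8) is therefore at most $K\,\mathbb Eh(t)\le Ke^{-\lambda t}\delta P(0)$. Integrating (8) gives

$$
W(t)\le\big(\tfrac43+Kt\big)e^{-\lambda t}\,\delta P(0).
$$

Since $\delta P\le4\max h\le6\max W$, the bound on $\delta P$ follows. ∎

## 4. Proof of Theorem 2

Below, $C$ denotes constants with the dependence stated in the theorem. Our normalization gives $a|x|^2\le2U(x)\le A|x|^2$ and $x\cdot\nabla U(x)\ge a|x|^2$. Also $h(0)\le H$, so (4) gives $\mathbb E|v|^2\le H$ at all times.

### Step 1. Trajectories are bounded

For $R>0$, to be chosen, put $k=m\phi(R)$ and $\sigma=\min\{k/2,\,a/K\}$. Then $\sigma^2\le a$, so $\frac12h\le W\le\frac32h$. As long as $\max|x|\le R/2$, we have $w\ge k\ge2\sigma$. Then (5) and (6) give

$$
\dot W\le KH-\sigma\big(|v|^2+\tfrac34a|x|^2\big)\le KH-\frac{a\sigma}{2A}W .
$$

During this time, therefore,

$$
a|x|^2\le h\le3H+\frac{4AKH}{a\sigma}.
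$$

Because $\limsup_{R\to\infty}R^2\phi(R)=\infty$, we can fix $R$ so that the right side is less than $aR^2/4$. Then $\max|x|$ starts below $R/2$ and can never reach $R/2$. So $h\le C$ and $w\ge k$ at all times.

### Step 2. The fluctuation is integrable in time

Let $X=\mathbb E|x-\bar x|^2$ and $V=\mathbb E|v-\bar v|^2$, so that $\delta E=2m^2(V+aX)$. By (4), $\int_0^\infty V\,dt\le H/(2k)$. Convexity, Young's inequality and the bound $\mathbb E|f|^2\le2K^2V$ give

$$
\begin{aligned}
\frac d{dt}\mathbb E[(x-\bar x)\cdot v]
&=V+\mathbb E[(x-\bar x)\cdot f]-\mathbb E\big[(x-\bar x)\cdot(\nabla U(x)-\nabla U(\bar x))\big]\\
&\le\Big(1+\frac{K^2}a\Big)V-\frac a2X .
\end{aligned}
$$

The quantity being differentiated is bounded, by Step 1. Hence $\int_0^\infty X\,dt\le C$, and

$$
\int_0^\infty\delta E(t)\,dt\le C.
\tag{9}
$$

### Step 3. Distance to a reference particle

Since $K>\sqrt A-\sqrt a$, any $\omega$ slightly smaller than $\sqrt a+K/2$ satisfies

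$$
(\omega-K/2)^2<a\le A<(\omega+K/2)^2 .
$$

Fix such an $\omega>0$. Expanding the squares shows that there is $\mu>0$ with

$$
\big\|(\omega^2+K^2/4)I-M\big\|\le(K-\mu)\,\omega
\quad\text{for all symmetric }M\text{ with }aI\le M\le AI.
\tag{10}
$$

Fix any label, marked by $*$, and define

$$
\xi=x-x_*,\qquad \eta=v-v_*+\tfrac K2\xi,\qquad F=|\eta|^2+\omega^2|\xi|^2,\qquad e(t)=\mathbb EF .
$$

The form $F$ is comparable to $|v-v_*|^2+a|x-x_*|^2$, with constants depending only on $a,A,K$. In particular, $F\le C$ by Step 1, and $\delta E\le Ce$ by the triangle inequality. No constant below depends on the reference label.

Write $f=K(\bar v-v)+g$, where $g=\mathbb E'[(w-K)(v'-v)]$. The assumption on $\phi(0)-\phi(r)$ gives

$$
|g|\le m\ell\;\mathbb E'\big[|x-x'|\,|v-v'|\big]\le C\ell\,(F+e).
$$

At the reference label $F=0$, so $|g_*|\le C\ell e$.

Next, $\nabla U(x)-\nabla U(x_*)=M\xi$, where $M$ is the average of $\nabla^2U$ over the segment from $x_*$ to $x$. Thus

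$$
\dot\xi=\eta-\tfrac K2\xi,\qquad 
\dot\eta=-\tfrac K2\eta+\big(\tfrac{K^2}4I-M\big)\xi+g-g_* .
$$

Using (10), we obtain, with $b=C\ell$,

$$
\begin{aligned}
\dot F&=-KF+2\eta\cdot\big((\omega^2+\tfrac{K^2}4)I-M\big)\xi+2\eta\cdot(g-g_*)\\
&\le-\mu F+b\sqrt F\,(F+e).
\end{aligned}
\tag{11}
$$

If $\phi$ is constant, then $g=0$, and $\dot F\le-\mu F$ for every pair of labels. This proves the last assertion of the theorem.

### Step 4. Truncation

Fix $\varepsilon>0$ with $b\sqrt\varepsilon\le\mu/2$. Whenever $F<\varepsilon$, inequality (11) gives

$$
\dot F\le-\frac\mu2F+b\sqrt F\,e\le\frac{b^2}{2\mu}e^2 .
$$

The function $\min\{F,\varepsilon\}$ is locally Lipschitz in time, and its derivative vanishes at almost every time when $F\ge\varepsilon$. So for every label and all $0\le s\le t$,

$$
\min\{F(t),\varepsilon\}\le F(s)+\frac{b^2}{2\mu}\int_s^te(\tau)^2\,d\tau .
$$

Since $F$ is bounded, $F\le C\min\{F,\varepsilon\}$. Averaging over labels gives $e(t)\le Ce(s)+C\int_s^te^2$. By Gronwall's inequality,

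$$
e(t)\le C\,e(s)\exp\Big(C\int_s^te(\tau)\,d\tau\Big).
\tag{12}
$$

We now choose the reference label. The average of $e(t)$ over all reference labels is at most $C\,\delta E(t)$. Each of the two quantities $e(0)$ and $\int_0^\infty e$ exceeds three times its average on a set of labels of measure at most $\frac13$. By (9), some label therefore satisfies both

$$
e(0)\le C\,\delta E(0)\qquad\text{and}\qquad\int_0^\infty e(t)\,dt\le C .
$$

For this label, (12) gives $\delta E(t)\le Ce(s)$ for all $s\le t$. Taking $s=0$ gives $\delta E(t)\le C\,\delta E(0)$. Integrating over $s\in[t/2,t]$ gives

$$
t\,\delta E(t)\le C\int_{t/2}^te(s)\,ds .
$$

The right side is at most $C$ and tends to zero as $t\to\infty$. ∎

## 5. Comparison with the statements of Shu and Tadmor

This section is not needed for the proofs.

**Quadratic potentials.** The constants in (2) are

$$
\lambda_0=\frac12\min\Big\{\frac{k_0}{K^2/a+3/2},\,\frac{\sqrt a}2\Big\},\qquad 
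C_\infty=4\Big(1+K^2\Big(\frac2{k_0\lambda_0}+\frac4a\Big)\Big).
$$

Here $k_0=m\phi(\sqrt{8R_0/a})$. After a change of variables, the condition defining $R_0$ in [1] reads

$$
\int_{D_0}^{\sqrt{8R_0/a}}r\phi(r)\,dr>\frac{\phi(0)\,\delta E(0)}{4am^2}.
$$

So, with $R$ and $k$ as in Theorem 1, we have $R\le\sqrt{8R_0/a}$ and $k_0\le k\le K$. It follows that

$$
\lambda_0\le\min\{k_0/3,\;a/(2K)\}\le\lambda,
$$

which gives the first bound in (2). For the second, use $te^{-\lambda_0t/2}\le1/\lambda_0$ and $K/\lambda_0\ge3$:

$$
(8+6Kt)e^{-\lambda t}\le\Big(8+\frac{6K}{\lambda_0}\Big)e^{-\lambda_0t/2}
\le\Big(4+\frac{8K}{\lambda_0}\Big)e^{-\lambda_0t/2}\le C_\infty e^{-\lambda_0t/2}.
$$

Thus Theorem 1 implies (2) with the original constants.

**Convex potentials.** The hypotheses of [1] imply those of Theorem 2:

- A bounded $C^1$ kernel satisfies $\phi(0)-\phi(r)\le\ell r$ with a finite $\ell\le\|\phi'\|_\infty$.
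- The condition $\limsup r\phi(r)=\infty$ implies $\limsup r^2\phi(r)=\infty$. For $\phi=(1+r^2)^{-\beta}$, the admissible range grows from $\beta<\frac12$ to $\beta<1$.
- We have $A/\sqrt a>\sqrt A-\sqrt a$. The new stability condition is automatic when $A=a$, in agreement with the quadratic case.

The conclusion in [1] is written as $\delta E(t)\le C'\,\delta E(0)/\sqrt{1+t}$, where the constant $C'$ produced by the proof depends on the initial data. Since $(1+t)\min\{\delta E(0),1/t\}\le1+\delta E(0)$, Theorem 2 gives the stronger bound

$$
\delta E(t)\le\frac{C'\,\delta E(0)}{1+t},\qquad C'=C\Big(1+\frac1{\delta E(0)}\Big).
$$

The number $\ell$ enters only through $b$ in (11), so the constant can be taken increasing in $\|\phi'\|_\infty$, as in [1].
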